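# Two-sided operator estimates and exact error asymptotics for the crushed ice problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega_\varepsilon$ be obtained from an open set $\Omega\subset\mathbb R^n$ by removing holes of critical size whose mutual distances are at least of order $\varepsilon$. The resolvent of the Dirichlet Laplacian in $\Omega_\varepsilon$ is known to be close to that of a Schrödinger operator in $\Omega$, with bounds in the $L^2$ operator norm of order $\varepsilon$ at best. We determine this norm up to a constant factor, for arbitrary $\Omega$ and compact holes of arbitrary shape. It is the sum of a weak norm of the defect in the capacity density and of a term equal to $\varepsilon^2$ for $n=2,3$, to $\varepsilon^2|\ln\varepsilon|^{1/2}$ for $n=4$, and to $\varepsilon^{n/(n-2)}$ for $n\ge5$. For periodic holes we find the leading term of the norm, including its constant. As applications we estimate the semigroups and expand the eigenvalues with remainder $o(\varepsilon^2)$.

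*Keywords:* crushed ice problem; homogenization; operator estimates; sharp convergence rates; capacity.

## 1. Introduction

This paper concerns the size of the homogenization error in the *crushed ice problem*, that is, for the Dirichlet Laplacian in a domain with many tiny holes. We first recall the problem and what is known about it.

Let $\Omega\subset\mathbb R^n$, $n\ge2$. Remove a congruent copy of a small set $K$ from each cell of a cubic $\varepsilon$-lattice lying in $\Omega$, and call the result $\Omega_\varepsilon$. Suppose that $q_\varepsilon:=\operatorname{cap}(K)\varepsilon^{-n}\to q<\infty$. Then
$$R_\varepsilon:=(-\Delta_{\Omega_\varepsilon}+I)^{-1}\quad\text{converges strongly to}\quad R_q:=(-\Delta_\Omega+q+I)^{-1}.$$
This goes back to Marchenko and Khruslov [MK], Rauch and Taylor [RT], and Cioranescu and Murat [CM]. Convergence in norm was proved in [CDR].

Khrabustovskyi and Post [KP, Theorem 2.3] bounded the norm of the difference by $4|q_\varepsilon-q|$ plus a remainder. For $q>0$ the order of this remainder is shown in the first row of the table.

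| | $n=2$ | $n=3$ | $n=4$ | $n\ge5$ |
|---|---|---|---|---|
| [KP] | $\varepsilon\lvert\ln\varepsilon\rvert$ | $\varepsilon$ | $\varepsilon^{1-\beta}$, $\beta>0$ | $\varepsilon^{2/(n-2)}$ |
| [B] | $\varepsilon$ | $\varepsilon$ | $\varepsilon$ | $\varepsilon$ |
| this paper, $\rho_\varepsilon$ | $\varepsilon^2$ | $\varepsilon^2$ | $\varepsilon^2\lvert\ln\varepsilon\rvert^{1/2}$ | $\varepsilon^{n/(n-2)}$ |

The strongest later operator estimate known to us is due to Borisov [B, Theorem 2.1]. He treats non-periodic $C^2$ holes of comparable sizes in a $C^2$ domain, and allows general elliptic operators and Robin conditions. His remainder is $O(\varepsilon)$, and the defect in the capacity density is measured in the norm of multipliers from $H^2$ to $H^{-1}$. He shows that the term $\varepsilon$ is sharp for the $H^1$ estimate with a corrector, and leaves open whether it is sharp in $L^2$.

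We settle this question for the Dirichlet Laplacian. The term $\varepsilon$ can be replaced by $\rho_\varepsilon$, and the multiplier norm by a weaker one. The resulting bound is also a *lower* bound, for every admissible configuration with non-vanishing capacity density and every bounded non-negative potential (Theorem 2.1).

In the setting of [KP] this gives the sharp rate $\varepsilon$ when the holes may move inside their cells, and the sharp rate $\rho_\varepsilon$ when their centres form a lattice (Theorem 2.2). The upper bound of order $\varepsilon$ is essentially contained in [B] when the holes and the domain are smooth. For periodic holes we also expand $R_\varepsilon$ with remainder $o(\varepsilon^2)$ and compute the exact asymptotics of the error (Theorems 2.3 and 2.4). Theorems 2.5 and 2.6 treat semigroups and eigenvalues. We never use $H^2$ regularity up to $\partial\Omega$, and only Theorem 2.6 requires $\Omega$ to be bounded.

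We close with some related results and the sources of our tools.

- Estimates of order $\varepsilon$ in $H^1$, with a corrector and for regular data, are in [KM, J]. Higher-order two-scale models in a periodic box are constructed in [F].
- For $n\ge3$ and smooth domains, Shen and Zhuge [SZ, Theorem 1.1] approximate the eigenvalues by means of cell problems. They cover all hole sizes and allow holes to meet $\partial\Omega$. At the critical size their error is $O(\varepsilon^2)$. In our geometry, Theorem 2.6 identifies the term of order $\varepsilon^2$. Lattice corrections of this type are classical for dilute periodic arrays; see Hasimoto [H].
- Further operator estimates can be found in [AP, I]. For subcritical holes, where no potential appears in the limit, a second-order bound is given in [B, Theorem 2.2]. We claim no optimality in that regime.
- The equilibrium potentials in balls and the associated measures on spheres come from [CM]. Measuring a piecewise constant capacity density in a multiplier norm is an idea of [B]. The projection $T$ of Section 4 is the one behind the $u$-capacity of [C, AFHL]. Lemma 4.4 is a simple version of a boundary estimate of Davies [D].

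## 2. Setting of the problem and main results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be any non-empty open set. Fix $\kappa\in(0,1/2)$ and $\Lambda>0$, and put
$$r:=\kappa\varepsilon,\qquad d:=\begin{cases}\exp(-1/(\Lambda\varepsilon^2)),&n=2,\\ (\Lambda\varepsilon^n)^{1/(n-2)},&n\ge3,\end{cases}\qquad
\rho=\rho_\varepsilon:=\begin{cases}\varepsilon^2,&n=2,3,\\ \varepsilon^2|\ln\varepsilon|^{1/2},&n=4,\\ \varepsilon^{n/(n-2)},&n\ge5.\end{cases}$$
For each $\varepsilon$, let $B_i=B(x_i,r)\subset\Omega$, $i\in\mathcal I$, be pairwise disjoint open balls. Let $K_i\subset\overline{B(x_i,d)}$ be compact sets of positive capacity, and set
$$\Omega_\varepsilon:=\Omega\setminus\bigcup_{i\in\mathcal I}K_i .$$

Throughout, $\varepsilon$ is sufficiently small, and constants $C$ do not depend on $\varepsilon$ or $i$. We write $A\asymp A'$ if $C^{-1}A'\le A\le CA'$, and $A\sim A'$ if $A/A'\to1$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the $L^2$ operator norm. Without loss of generality, functions are real-valued.

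We regard $R_\varepsilon$ as an operator in $L^2(\Omega)$, by restriction to $\Omega_\varepsilon$ and extension by zero. For bounded $V\ge0$ let $R_V:=(-\Delta_\Omega+V+I)^{-1}$. All Laplacians carry Dirichlet conditions and are defined by their forms. The quantity estimated in [KP, Theorem 2.3] is $\|\mathbf 1_{\Omega_\varepsilon}(R_\varepsilon-R_q)\|$, which is at most $\|R_\varepsilon-R_q\|$.

The capacity of $K_i$ relative to $B_i$ is
$$c_i:=\inf\{\|\nabla v\|^2:\ v\in C_0^\infty(B_i),\ v=1\text{ near }K_i\}.$$
As in [KP], $\operatorname{cap}(K_i)$ is defined with $B_i$ replaced by $\mathbb R^n$ if $n\ge3$, and by $B(x_i,1)$ if $n=2$. We introduce the capacity density and a weak norm on bounded functions:
$$m:=\sum_{i\in\mathcal I}\frac{c_i}{|B_i|}\mathbf 1_{B_i},\qquad
\|F\|_*:=\|R_0FR_0\|=\sup_{\|f\|=1}\Big|\int_\Omega F\,(R_0f)^2\,dx\Big|.$$

Our main result is the following.

**Theorem 2.1.** *Let $0\le V\le M$, where the function $V$ may depend on $\varepsilon$. Then*
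$$\|R_\varepsilon-R_V\|\le C\big(\rho_\varepsilon+\|m-V\|_*\big),\tag{2.1}$$
*with $C$ depending only on $n,\kappa,\Lambda,M$. Suppose in addition that*
$$\sum_{i:\,B_i\subset O}c_i\ge c_*\tag{2.2}$$
*for some ball $O$ with $\overline O\subset\Omega$ and some $c_*>0$, both independent of $\varepsilon$. Then*
$$\|R_\varepsilon-R_V\|\asymp\|\mathbf 1_{\Omega_\varepsilon}(R_\varepsilon-R_V)\|\asymp\rho_\varepsilon+\|m-V\|_*.\tag{2.3}$$

We now specialize to one hole per cell. Put $\square_i:=\varepsilon\big(i+(-\frac12,\frac12)^n\big)$ and consider three increasingly restrictive conditions.

- **(P1)** $\mathcal I=\{i\in\mathbb Z^n:\square_i\subset\Omega\}$, $B_i\subset\square_i$, and $K_i=x_i+U_iK$ with orthogonal matrices $U_i$ and a compact set $K=K_\varepsilon$. Moreover, $q_\varepsilon:=\operatorname{cap}(K)\varepsilon^{-n}\to q$.
- **(P2)** In addition, $x_i-\varepsilon i$ does not depend on $i$.
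- **(P3)** In addition, $U_i=I$ for all $i$.

The holes of [KP] satisfy (P1). To control the empty cells at the boundary we assume Hardy's inequality. With $\delta(x):=\min\{1,\operatorname{dist}(x,\mathbb R^n\setminus\Omega)\}$ and some $C_H\ge1$, it reads
$$\|v/\delta\|\le C_H\|v\|_{H^1}\qquad\text{for all }v\in H^1_0(\Omega).\tag{H}$$
This holds for $\mathbb R^n$. By the one-dimensional Hardy inequality in boundary charts, it also holds for all uniformly Lipschitz domains, including the uniformly regular domains of [KP].

Let $E(t):=t^{2-n}/((n-2)|\mathbb S^{n-1}|)$ for $n\ge3$, and $E(t):=-\frac1{2\pi}\ln t$ for $n=2$. The zero-mean Green function of the unit torus and its regular part at the origin are
$$G(\xi):=\sum_{k\in\mathbb Z^n\setminus\{0\}}\frac{e^{2\pi \mathrm ik\cdot\xi}}{4\pi^2|k|^2},\qquad \alpha_n:=\lim_{\xi\to0}\big(G(\xi)-E(|\xi|)\big),$$
where the series is understood in the sense of distributions. Define the corrected potential $Q_\varepsilon$ by
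$$\frac1{Q_\varepsilon}:=\frac1{q_\varepsilon}+\varepsilon^2\cdot\begin{cases}\alpha_2+\frac1{2\pi}\ln\varepsilon,&n=2,\\ \alpha_n,&n\ge3.\end{cases}\tag{2.4}$$

**Theorem 2.2.** *Assume* (H).

(a) *Under* (P1),
$$\|R_\varepsilon-R_q\|\le|q_\varepsilon-q|+C\varepsilon .$$
*If $q>0$, the centres $x_i$ can be chosen so that $\|R_\varepsilon-R_q\|\asymp|q_\varepsilon-q|+\varepsilon$.*

(b) *Under* (P2),
$$\|R_\varepsilon-R_q\|\le|Q_\varepsilon-q|+C\rho_\varepsilon .$$
*If $q>0$, then always $\|R_\varepsilon-R_q\|\asymp|Q_\varepsilon-q|+\rho_\varepsilon$.*

For periodic holes we can identify the error itself. Let $\gamma_i$ be the equilibrium measure of $K_i$ relative to $B_i$, normalized to have mass $c_i$. Put
$$\Psi(x):=\varepsilon^{2-n}\int G\Big(\frac{x-y}\varepsilon\Big)\,d\gamma_i(y)\quad\text{for }x\in\square_i,\ i\in\mathcal I,\qquad \Psi:=0\ \text{ elsewhere}.$$

**Theorem 2.3.** *Assume* (H), (P3) *and $q>0$. With $\theta:=1/(2nC_H)$,*
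$$\big\|R_\varepsilon-(1-\Psi)R_{Q_\varepsilon}(1-\Psi)\big\|\le C\varepsilon^{2+\theta}.$$

**Theorem 2.4.** *Assume* (H), (P3) *and $q>0$. Let $v_\varepsilon\to q$ be any numbers, for instance $v_\varepsilon=q$. Put $\tau_\varepsilon:=Q_\varepsilon-v_\varepsilon$ and $\beta:=(1+q+\inf\operatorname{spec}(-\Delta_\Omega))^{-1}$. Then*
$$\|R_\varepsilon-R_{v_\varepsilon}\|\sim\frac{\beta^2|\tau_\varepsilon|}2+\sqrt{\frac{\beta^4\tau_\varepsilon^2}4+\beta^2\omega_\varepsilon^2},$$
*where*
$$\omega_\varepsilon:=\begin{cases}\dfrac{q}{4\pi^2}\Big(\sum_{k\in\mathbb Z^n\setminus\{0\}}|k|^{-4}\Big)^{1/2}\varepsilon^2,&n=2,3,\\[2ex] \dfrac{q}{2\sqrt2\,\pi}\,\varepsilon^2|\ln\varepsilon|^{1/2},&n=4,\\[2ex] \varepsilon^{-n/2}\|H\|_{L^2(\mathbb R^n)},&n\ge5,\end{cases}$$
*and $H$ is the Newtonian equilibrium potential of $K$, equal to $1$ a.e. on $K$. In particular, $Q_\varepsilon$ is asymptotically the best constant potential, and $\|R_\varepsilon-R_{Q_\varepsilon}\|\sim\beta\omega_\varepsilon$.*

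Our first application transfers the upper bounds to the heat semigroups, which are again extended by zero.

**Theorem 2.5.** *For $0\le V\le M$ and each $t>0$,*
$$\|e^{t\Delta_{\Omega_\varepsilon}}-e^{t(\Delta_\Omega-V)}\|\le C_t\big(\rho_\varepsilon+\|m-V\|_*\big).$$

For the second application let $\Omega$ be bounded. Let $\lambda_{k,\varepsilon}$ and $\lambda_k$ be the eigenvalues of $-\Delta_{\Omega_\varepsilon}$ and $-\Delta_\Omega$, in increasing order and counted with multiplicity.

**Theorem 2.6.** *Under the assumptions of Theorem 2.3, with $C$ independent of $k$,*
$$|\lambda_{k,\varepsilon}-\lambda_k-Q_\varepsilon|\le C(\lambda_{k,\varepsilon}+1)(\lambda_k+1)\,\varepsilon^{2+\theta}.$$
*In particular, for fixed $k$ and $n\ge3$,*
$$\lambda_{k,\varepsilon}=\lambda_k+q_\varepsilon-\alpha_nq_\varepsilon^2\varepsilon^2+O(\varepsilon^{2+\theta}).$$

## 3. Abstract framework

Let $\mathcal H$ be a real Hilbert space. Let $\mathfrak a$ be a closed symmetric form with dense domain $\mathcal H^1$ such that $\mathfrak a[v]:=\mathfrak a[v,v]\ge\|v\|^2$. Let $\mathcal H^1_\varepsilon$ be a closed subspace of $\mathcal H^1$, and let $V\ge0$ be a bounded self-adjoint operator. For $f\in\mathcal H$ define $u=R_Vf\in\mathcal H^1$ and $u_\varepsilon=R_\varepsilon f\in\mathcal H^1_\varepsilon$ by
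$$\mathfrak a[u,\phi]+(Vu,\phi)=(f,\phi)\quad(\phi\in\mathcal H^1),\qquad \mathfrak a[u_\varepsilon,\phi]=(f,\phi)\quad(\phi\in\mathcal H^1_\varepsilon).$$

The first lemma is a form of the classical Ritz identity. The energy error $e$ enters (3.2) quadratically, and this is what allows rates beyond $\varepsilon$.

**Lemma 3.1.** *Let $w\in\mathcal H^1$ satisfy $u-w\in\mathcal H^1_\varepsilon$, and put $e:=u_\varepsilon-(u-w)$. Then*
$$\mathfrak a[e,\phi]=(Vu,\phi)+\mathfrak a[w,\phi]\qquad(\phi\in\mathcal H^1_\varepsilon),\tag{3.1}$$
$$((R_\varepsilon-R_V)f,f)=(Vu,u)-\mathfrak a[w]-2(Vu,w)+\mathfrak a[e].\tag{3.2}$$

*Proof.* Subtracting the defining equations gives (3.1). Next,
$$\mathfrak a[e]=(R_\varepsilon f,f)-2(f,u-w)+\mathfrak a[u]-2\mathfrak a[u,w]+\mathfrak a[w].$$
Insert $\mathfrak a[u]=(f-Vu,u)$ and $\mathfrak a[u,w]=(f-Vu,w)$ to get (3.2). ∎

**Lemma 3.2.** *If $0\le V,V'\le M$, then*
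$$(1+M)^{-2}\|R_0(V-V')R_0\|\le\|R_V-R_{V'}\|\le(1+M)^2\|R_0(V-V')R_0\|.$$

*Proof.* We have $R_V-R_{V'}=-R_V(V-V')R_{V'}$. Use the identities $R_V=(I-R_VV)R_0$ and $R_0=(I+R_0V)R_V$, and their adjoints with $V'$ in place of $V$. ∎

The last lemma will produce the constant in Theorem 2.4.

**Lemma 3.3.** *Let $R\ge0$ be bounded, with $\beta:=\|R\|>0$. Let $X=X_\varepsilon$ be bounded operators such that $\|X^*X-R^2\|\to0$ and $\|RX\|\to0$. Then, uniformly in $\omega\ge0$ and $\tau\in\mathbb R$,*
$$\|\omega(X+X^*)+\tau R^2\|=\frac{\beta^2|\tau|}2+\sqrt{\frac{\beta^4\tau^2}4+\beta^2\omega^2}+o(1)(\omega+|\tau|).$$

*Proof.* After rescaling and possibly replacing $X$ by $-X$, we may assume $\tau\ge0$ and $\omega+\tau=1$. Denote the operator by $Z$. The asserted main term is the largest eigenvalue $\lambda$ of the matrix
$$\begin{pmatrix}\tau\beta^2&\omega\beta\\ \omega\beta&0\end{pmatrix}.$$

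Fix $\eta>0$ and let $P$ be the spectral projection of $R$ for $[\eta,\infty)$. Then $\|PX\|\to0$, $\|X(I-P)\|\le\eta+o(1)$ and $\|X\|\to\beta$. Hence, for every unit vector $f$,
$$|(Zf,f)|\le\tau\beta^2\|Pf\|^2+2\omega\beta\|Pf\|\,\|(I-P)f\|+2\eta+\eta^2+o(1).$$
Since $\eta$ is arbitrary, $\|Z\|\le\lambda+o(1)$.

Conversely, choose unit vectors $f_1$ with $(R-\beta)f_1\to0$, and put $f_2:=\beta^{-1}Xf_1$. Then $\|f_2\|\to1$ and $Rf_2\to0$. It follows that $(f_1,f_2)\to0$ and $Xf_2\to0$. Also $X^*f_1=\beta^{-1}X^*Rf_1+o(1)\to0$ and $X^*f_2=\beta f_1+o(1)$. Thus, up to $o(1)$, the pair $f_1,f_2$ is orthonormal and $Z$ acts on it by the matrix above. So $\|Z\|\ge\lambda-o(1)$. ∎

## 4. Proof of the main results

We apply Section 3 with $\mathcal H=L^2(\Omega)$, $\mathcal H^1=H^1_0(\Omega)$, $\mathcal H^1_\varepsilon=H^1_0(\Omega_\varepsilon)$ and $\mathfrak a[v]=\|\nabla v\|^2+\|v\|^2$. The following relations are used constantly:
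$$6d\le r,\qquad d+\varepsilon^2\le C\rho,\qquad\rho\le C\varepsilon^{1+2/n}.\tag{4.1}$$
We write $\Delta(u^2)$ for $2|\nabla u|^2+2u\Delta u$.

### 4.1. Estimates near a single hole

In this subsection we fix a hole, drop the index $i$ and take $x_i=0$. Norms and scalar products are taken over $B=B(0,r)$, and $\bar v$ is the mean of $v$ over $B$.

Choose $\chi\in C_0^\infty(B(0,3d))$ with $0\le\chi\le1$, $\chi=1$ on $B(0,2d)$ and $|\nabla\chi|\le C/d$. Equip $H^1_0(B)$ with the scalar product $(\nabla\cdot,\nabla\cdot)$. For $v\in H^1(B)$, let $Tv$ be the orthogonal projection of $\chi v$ onto the orthogonal complement of $H^1_0(B\setminus K)$.

The function $W:=T1$ is the equilibrium potential of $K$ in $B$. The Green function of $B$ is
$$g(x,y)=E(|x-y|)-E\Big(\sqrt{r^2-2x\cdot y+|x|^2|y|^2/r^2}\Big).$$
We use the following classical facts [L], and their analogues for $\operatorname{cap}(K)$:

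- $0\le W\le1$, $\|\nabla W\|^2=c$, and both $W$ and $c$ increase with $K$;
- $W=\int g(\cdot,y)\,d\gamma(y)$, where $\gamma\ge0$ is supported on $K$ and has mass $c$;
- $1/c$ is the minimum of $\iint g\,d\nu\,d\nu$ over probability measures $\nu$ on $K$.

On $K\times K$ we have $g(x,y)=E(|x-y|)-E(r)+O(d\varepsilon^{1-n})$. For $n=2$ the Green function of the unit ball there equals $E(|x-y|)+O(d)$. Hence
$$\frac1c=\frac1{\operatorname{cap}(K)}-E(r)+O(d\varepsilon^{1-n}).\tag{4.2}$$
Comparison with $\overline{B(0,d)}$ and the identity $\int_Bg(x,y)\,dx=(r^2-|y|^2)/(2n)$ give
$$c\le C\varepsilon^n,\qquad\int_BW\le c\,\varepsilon^2,\qquad W(x)\le\begin{cases}C\varepsilon^2\ln(r/|x|),&n=2,\\ \min\{1,(d/|x|)^{n-2}\},&n\ge3.\end{cases}\tag{4.3}$$
In particular, $W\le C\varepsilon^2$ for $|x|\ge r/2$.

Let $\mu$ be the measure on $\partial B$ whose density is minus the outer normal derivative of $W$. By Poisson's formula it has mass $c$, and
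$$d\mu=\frac c{|\partial B|}\big(1+O(d/\varepsilon)\big)\,ds.\tag{4.4}$$
The rescaled trace and Poincaré inequalities therefore yield
$$\int|v-\bar v|^2d\mu\le Cc\,\varepsilon^{2-n}\|\nabla v\|^2,\qquad\int v^2d\mu\le Cc\,\varepsilon^{-n}\big(\|v\|^2+\varepsilon^2\|\nabla v\|^2\big).\tag{4.5}$$
Thus $v_\mu:=c^{-1}\int v\,d\mu$ satisfies
$$|v_\mu-\bar v|\le C\varepsilon^{1-n/2}\|\nabla v\|,\qquad|v_\mu|\le C\varepsilon^{-n/2}\|v\|_{H^1}.\tag{4.6}$$

Decompose $Tv=\ell(v)W+Sv$, where $\ell(v)\in\mathbb R$ and $(\nabla Sv,\nabla W)=0$. Green's formula, applied to $W$ and $(1-\chi)v$, gives
$$c\,\ell(v)=(\nabla W,\nabla(\chi v))=\int v\,d\mu+(\nabla W,\nabla v).\tag{4.7}$$
For smooth $v$ this number also equals $\int v\,d\gamma$.

Let $\mathcal X$ be the space of $u\in H^1(B)$ with $\Delta u\in L^2(B)$, with norm $N(u):=(\|u\|_{H^1}^2+\|\Delta u\|^2)^{1/2}$. Dilation and mollification show that $C^\infty(\overline B)$ is dense in $\mathcal X$. Each $u\in\mathcal X$ splits as $u=h+z$, with $h$ harmonic and $z\in H^2(B)\cap H^1_0(B)$. By the mean value property and elliptic regularity in a ball,
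$$\|\nabla h\|+\varepsilon^{n/2}\sup_{|x|\le r/2}|\nabla h|\le C\|\nabla u\|,\qquad\varepsilon^{-2}\|z\|+\varepsilon^{-1}\|\nabla z\|+\|\nabla^2z\|\le C\|\Delta u\|.\tag{4.8}$$

**Lemma 4.1.** *For $v\in H^1(B)$ and $u\in\mathcal X$:*

(a) $\|W\|\le C\varepsilon^{n/2}\rho$ *and* $\|Wv\|\le C\rho\|v\|_{H^1}$;

(b) $\int_BW|\nabla u|^2\le C(\varepsilon^2\|\nabla u\|^2+\varepsilon\rho\|\Delta u\|^2)$;

(c) $\|\nabla u\|_{L^2(B(0,3d))}\le C\rho N(u)$;

(d) $\|W(u-\bar u)\|\le o(\rho)N(u)$, *uniformly in $u$ and $K$.*

*Proof.* (a) The first bound follows by integrating the square of the pointwise bound in (4.3). It gives $\|W\bar v\|\le C\rho\|v\|$. It remains to show that
$$\|W(v-\bar v)\|\le C(d+\varepsilon^3)\|\nabla v\|.\tag{4.9}$$
For $n\ge3$ we have $W\le d/|x|$, so (4.9) follows from the Hardy and Poincaré inequalities. For $n=2$ use $\|W\|_{L^4}\le C\varepsilon^{5/2}$ and $\|v-\bar v\|_{L^4}\le C\varepsilon^{1/2}\|\nabla v\|$.

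(b) Splitting $B$ at $|x|=r/2$ and using (4.3) and (4.8), we get $\int W|\nabla h|^2\le C\varepsilon^2\|\nabla u\|^2$. By (a) and (4.8),
$$\int W|\nabla z|^2\le\|W\nabla z\|\,\|\nabla z\|\le C\varepsilon\rho\|\Delta u\|^2.$$

(c) The contribution of $h$ is at most $C(d/\varepsilon)^{n/2}\|\nabla u\|$, and $(d/\varepsilon)^{n/2}\le C\rho$. For $n\ge3$, the contribution of $z$ is at most $Cd\|\nabla z\|_{L^{2n/(n-2)}}\le Cd\|\Delta u\|$. For $n=2$ it is at most $Cd^{1/2}\|\nabla z\|_{L^4}\le Cd^{1/2}\|\Delta u\|$, and $d$ is exponentially small.

(d) For $n\le4$ this follows from (4.9). Let $n\ge5$. Since $\bar h=h(0)$, splitting at $|x|=r/2$ gives $\|W(h-\bar h)\|\le C\varepsilon\rho\|\nabla u\|$. Moreover, $\|W\bar z\|\le C\varepsilon^2\rho\|\Delta u\|$ and
$$\|Wz\|\le\|W\|_{L^{n/2}}\|z\|_{L^{2n/(n-4)}}\le Cd^2\|\Delta u\|.\qquad∎$$

**Lemma 4.2.** *Let $u\in\mathcal X$. Then*
$$\ell(u)=u_\mu-c^{-1}(W,\Delta u),\tag{4.10}$$
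$$\|\nabla Su\|+\varepsilon^{-1}\|Su\|+\|Tu\|\le C\rho N(u),\tag{4.11}$$
$$\|\nabla Tu\|^2=\int u^2d\mu-\int_BW\Delta(u^2)+O(\rho^2)N(u)^2.\tag{4.12}$$
*If $\phi\in H^1(B)$ and $T\phi=0$, then*
$$(\nabla Tu,\nabla\phi)=-\int u\phi\,d\mu+O(\rho)N(u)\|\phi\|_{H^1}.\tag{4.13}$$

*Proof.* By density we may assume $u\in C^\infty(\overline B)$. Formula (4.10) follows from (4.7), because $W\in H^1_0(B)$.

Let $t$ be the mean of $u$ over $B(0,3d)$, and put $\psi:=\chi(u-t)$. Poincaré's inequality in $B(0,3d)$ and Lemma 4.1(c) give $\|\nabla\psi\|\le C\rho N(u)$. Since $S$ annihilates constants,
$$\|\nabla Su\|\le\|\nabla T(u-t)\|\le\|\nabla\psi\|\le C\rho N(u).$$
The bound for $\|Su\|$ follows from Friedrichs' inequality. By (4.10),
$$|\ell(u)|\,\|W\|\le|u_\mu|\,\|W\|+c^{-1}\|W\|^2\|\Delta u\|\le C\rho N(u),$$
where we used (4.6), Lemma 4.1(a) and $\|W\|^2\le\int W\le c\varepsilon^2$. This proves (4.11).

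Next, $\|\nabla Tu\|^2=c\,\ell(u)^2+\|\nabla Su\|^2$. On the other hand, $\ell(u)$ is the $\gamma$-mean of $u$, so (4.7) applied to $u^2$ gives
$$\int u^2d\mu-\int_BW\Delta(u^2)=\int u^2d\gamma=c\,\ell(u)^2+\int(u-\ell(u))^2d\gamma.$$
The last integral is at most $\int(u-t)^2d\gamma=\int\psi^2d\gamma$. The function $\psi^2(1-W)$ belongs to $H^1_0(B\setminus K)$ and is therefore orthogonal to $W$. Hence
$$\int\psi^2d\gamma=\big(\nabla W,\nabla(\psi^2(2-W))\big)=\int_B\big(2(2-W)\psi\nabla\psi\cdot\nabla W-\psi^2|\nabla W|^2\big)\le4\|\nabla\psi\|^2.$$
This proves (4.12).

If $T\phi=0$, then $(\nabla W,\nabla\phi)=-\int\phi\,d\mu$ by (4.7). Together with (4.10) this gives
$$(\nabla Tu,\nabla\phi)+\int u\phi\,d\mu=\int(u-u_\mu)(\phi-\phi_\mu)\,d\mu+(W,\Delta u)\phi_\mu+(\nabla Su,\nabla\phi).$$
The first term on the right is at most $C\varepsilon^2\|\nabla u\|\|\nabla\phi\|$ by (4.5). The other two are controlled by (4.6), Lemma 4.1(a) and (4.11). ∎

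### 4.2. Proof of Theorem 2.1

We restore the index $i$, extend $W_i$ and $T_iv$ by zero, and put
$$W:=\sum_iW_i,\qquad T:=\sum_iT_i,\qquad\mu:=\sum_i\mu_i,\qquad\langle\mu-V,\psi\rangle:=\int\psi\,d\mu-\int_\Omega V\psi .$$
For fixed $\varepsilon$, the operator $T$ is bounded in $H^1_0(\Omega)$. If $v\in C_0^\infty(\Omega)$, then
$$v-Tv=\Big(v-\sum_i\chi_iv\Big)+\sum_i(\chi_iv-T_iv)\in H^1_0(\Omega_\varepsilon).$$
By density, $v-Tv\in H^1_0(\Omega_\varepsilon)$ for every $v\in H^1_0(\Omega)$. Also, $T$ vanishes on $H^1_0(\Omega_\varepsilon)$.

Let $\|f\|=1$ and $u=R_Vf$. Then $\sum_iN_i(u)^2\le C$. We apply Lemma 3.1 with $w=Tu$ and sum the estimates of Lemma 4.2 over $i$. This gives $\|Tu\|\le C\rho$ and the following two formulas.

**Lemma 4.3.** *For $\|f\|=1$, $u=R_Vf$ and $e=R_\varepsilon f-u+Tu$,*
$$\mathfrak a[e,\phi]=-\langle\mu-V,u\phi\rangle+O(\rho)\|\phi\|_{H^1}\qquad(\phi\in H^1_0(\Omega_\varepsilon)),\tag{4.14}$$
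$$((R_\varepsilon-R_V)f,f)=-\langle\mu-V,u^2\rangle+\int_\Omega W\Delta(u^2)-2(Vu,Tu)+\mathfrak a[e]+O(\rho^2).\tag{4.15}$$

#### 4.2.1. The upper bound

First take $V=m$, which is uniformly bounded by (4.3). With $\bar\psi_i$ the mean of $\psi$ over $B_i$,
$$\langle\mu-m,\psi\rangle=\sum_i\int(\psi-\bar\psi_i)\,d\mu_i .$$
The $L^1$ trace and Poincaré inequalities give $\int_{\partial B_i}|\psi-\bar\psi_i|\,ds\le C\|\nabla\psi\|_{L^1(B_i)}$, and the density of $\mu_i$ is at most $C\varepsilon$. Hence $|\langle\mu-m,u\phi\rangle|\le C\varepsilon\|\phi\|_{H^1}$. Taking $\phi=e$ in (4.14), we obtain $\mathfrak a[e]\le C\varepsilon^2$.

For $\psi=u^2$ there is a further cancellation. By (4.4), the same trace inequality and Green's formula,
$$\int(\psi-\bar\psi_i)\,d\mu_i=\frac{c_i}{2n|B_i|}\int_{B_i}\big(r^2-|x-x_i|^2\big)\Delta\psi\,dx+O(d)\|\nabla\psi\|_{L^1(B_i)}.$$
So $|\langle\mu-m,u^2\rangle|\le C(\varepsilon^2+d)$. By Lemma 4.1(a),(b), we also have $|\int W\Delta(u^2)|\le C\rho$.

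Every term on the right of (4.15) is thus $O(\rho)$. Since $R_\varepsilon-R_m$ is self-adjoint,
$$\|R_\varepsilon-R_m\|\le C\rho.\tag{4.16}$$
Lemma 3.2 now gives (2.1).

#### 4.2.2. The lower bound

Assume (2.2). We first prove that
$$\|R_\varepsilon-R_V\|\ge C^{-1}\rho.\tag{4.17}$$
Fix $\varphi\in C_0^\infty(\Omega)$ with $\varphi=1$ on $O$. Put $f:=(-\Delta+V+1)\varphi$ and $u_\varepsilon:=R_\varepsilon f$, so that $R_Vf=\varphi$. The energy estimate and the maximum principle give
$$\|f\|+\|f\|_{L^\infty}+\|u_\varepsilon\|_{H^1}+\|u_\varepsilon\|_{L^\infty}\le C.$$
It suffices to show that $\eta:=\|u_\varepsilon-1\|_{L^2(O)}\ge C^{-1}\rho$, and we may assume $\eta\le\rho$. The sums below run over the $O(\varepsilon^{-n})$ indices with $B_i\subset O$.

Let $v_i$ solve $\Delta v_i=u_\varepsilon-f$ in $B_i$ with $v_i-u_\varepsilon\in H^1_0(B_i)$. Then $\sum_iN_i(v_i)^2\le C$. The function
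$$u_\varepsilon-v_i+T_iv_i=\chi_iu_\varepsilon+(1-\chi_i)(u_\varepsilon-v_i)+(T_iv_i-\chi_iv_i)$$
belongs to $H^1_0(B_i\setminus K_i)$ and is harmonic in $B_i\setminus K_i$. It therefore vanishes, that is,
$$u_\varepsilon=v_i-\ell_i(v_i)W_i-S_iv_i\quad\text{in }B_i.\tag{4.18}$$

By (4.10) and (4.3), the flux $F_i:=c_i\ell_i(v_i)$ satisfies
$$F_i=c_i+\int(u_\varepsilon-1)\,d\mu_i+O(\varepsilon^2c_i).$$
By (4.5) and the Cauchy–Schwarz inequality, $\sum_i|\int(u_\varepsilon-1)\,d\mu_i|\le C(\eta+\varepsilon)$. Hence $\sum_iF_i\ge c_*/2$, and consequently
$$\sum_iF_i^2\ge C^{-1}\varepsilon^n.\tag{4.19}$$

Now average (4.18) over the spheres $|x-x_i|=t$ with $d<t<r$. The mean of $W_i$ equals $c_i(E(t)-E(r))$. The mean of $v_i$ equals $v_i(x_i)+O(t^2)$, because $\Delta v_i$ is uniformly bounded. For a fixed $\lambda\in(0,1]$ put
$$\Theta:=\inf_{a\in\mathbb R}\|E(|\cdot|)-a\|_{L^2(d<|x|<\lambda r)}.$$
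Spherical averaging is a contraction in $L^2$ of an annulus, so
$$|F_i|\,\Theta\le\|u_\varepsilon-1\|_{L^2(B_i)}+\|S_iv_i\|+C(\lambda\varepsilon)^{2+n/2}.$$
Taking $\ell^2$ norms in $i$ and using (4.19) and (4.11), we find
$$C^{-1}\varepsilon^{n/2}\Theta\le\eta+C\varepsilon\rho+C\lambda^{2+n/2}\varepsilon^2,\tag{4.20}$$
with $C$ independent of $\lambda$.

By scaling, each annulus $\{t<|x|<2t\}$ inside $\{d<|x|<\lambda r\}$ contributes at least $C^{-1}t^{4-n}$ to $\Theta^2$. We distinguish three cases.

- For $n=2,3$, the outermost such annulus gives $\varepsilon^{n/2}\Theta\ge C^{-1}\lambda^{2-n/2}\varepsilon^2$. We choose $\lambda$ small enough to absorb the last term of (4.20).
- For $n=4$, take $\lambda=1$. There are at least $C^{-1}|\ln\varepsilon|$ disjoint such annuli, so $\varepsilon^2\Theta\ge C^{-1}\rho$.
- For $n\ge5$, take $\lambda=1$. The innermost annulus gives $\varepsilon^{n/2}\Theta\ge C^{-1}\varepsilon^{n/2}d^{2-n/2}\ge C^{-1}\rho$.

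In the last two cases $\varepsilon^2=o(\rho)$. Thus (4.20) implies (4.17) in every dimension.

By Lemma 3.2, (4.16) and (4.17),
$$\|m-V\|_*\le C\|R_m-R_V\|\le C\big(\rho+\|R_\varepsilon-R_V\|\big)\le C\|R_\varepsilon-R_V\|.$$

It remains to insert the factor $P:=\mathbf 1_{\Omega_\varepsilon}$. Put $P':=I-P$ and $D:=R_\varepsilon-R_V$. Then $D=PD+P'DP-P'R_VP'$. Since $W=1$ a.e. on the holes, Lemma 4.1(a) gives $\|P'R_V^{1/2}\|\le C\rho$. As $D$ is self-adjoint, $\|D\|\le2\|PD\|+C\rho^2$. In view of (4.17), this completes the proof of (2.3). ∎

### 4.3. Proof of Theorem 2.2

Under (P1) all the $c_i$ coincide. Put $p:=c_i\varepsilon^{-n}$. From (4.2) and (2.4),
$$\frac1{Q_\varepsilon}=\frac1p+\varepsilon^2(E(\kappa)+\alpha_n)+O(\varepsilon d).$$
Since $p$ and $q_\varepsilon$ are bounded, this formula and (4.2) give
$$p-Q_\varepsilon=p^2\varepsilon^2(E(\kappa)+\alpha_n)+O(\varepsilon\rho),\qquad p-q_\varepsilon=O(\varepsilon^2|\ln\varepsilon|).\tag{4.21}$$
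If $q>0$, then (2.2) holds.

Let $\Pi:=\bigcup_{i\in\mathcal I}\square_i$ and $L_t:=\{x\in\Omega:\delta(x)<t\}$. For $i\notin\mathcal I$, the set $\square_i\cap\Omega$ lies in $L:=L_{\sqrt n\,\varepsilon}$. By (H),
$$\|v\|_{L^2(L)}\le C\varepsilon\|v\|_{H^1}\qquad(v\in H^1_0(\Omega)).\tag{4.22}$$
If a bounded function $F$ has mean zero on a cell, the $L^1$ Poincaré inequality gives
$$\Big|\int_{\square_i}Fv^2\Big|\le C\varepsilon\|F\|_{L^\infty}\|v\|_{H^1(\square_i)}^2.\tag{4.23}$$

(a) The function $m-p$ has mean zero on each cell of $\Pi$. So (4.22) and (4.23) give $\|m-p\|_*\le C\varepsilon$. The upper bound follows from (2.1) with $V=p$, from $\|R_p-R_q\|\le|p-q|$, and from (4.21).

For sharpness, take $\varphi_1,\varphi_2\in C_0^\infty(\Omega)$ with disjoint supports and $\|\varphi_j\|=1$. Put $x_i:=\varepsilon i+\varepsilon t\,\nabla(\varphi_1^2)(\varepsilon i)$, with $t>0$ fixed and so small that $B_i\subset\square_i$. Taylor's formula gives
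$$\int_\Omega(m-q)\varphi_1^2=p-q+\varepsilon tp\|\nabla(\varphi_1^2)\|^2+O(\varepsilon^2),\qquad\int_\Omega(m-q)\varphi_2^2=p-q+O(\varepsilon^2).$$
Both integrals are bounded in modulus by $C\|m-q\|_*$. For $q>0$ it follows that $\varepsilon+|p-q|\le C\|m-q\|_*$. Now apply (2.3) and (4.21).

(b) Let $\widetilde m$ be the periodic extension of $m|_{\square_i}$. Let $\Xi$ be the periodic solution of $-\Delta\Xi=\widetilde m-p$ with mean zero. It is Lipschitz, and $|\Xi|\le C\varepsilon^2$ by scaling. For any bounded Lipschitz function $\Xi$ and any $u\in\operatorname{dom}\Delta_\Omega$, testing $\Delta u$ with $\Xi u$ gives
$$\int_\Omega\nabla\Xi\cdot\nabla(u^2)=-\int_\Omega\Xi\,\Delta(u^2).\tag{4.24}$$
Here the left side equals $\int(\widetilde m-p)u^2$, so $\|\widetilde m-p\|_*\le C\varepsilon^2$. Since $m=\widetilde m$ a.e. in $\Omega\setminus L$, (4.22) yields $\|m-p\|_*\le C\varepsilon^2$.

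The upper bound now follows from (2.1) and (4.21) as in (a). The lower bound follows from (2.3), (4.21) and
$$|p-q|\,\|R_0\|^2\le\|m-q\|_*+C\varepsilon^2.\qquad∎$$

### 4.4. Proof of Theorem 2.3

We need slightly more decay at $\partial\Omega$ than (4.22) provides. Put $s:=1/(2C_H)\le1/2$, so that $\theta=s/n$.

**Lemma 4.4.** *Let $u\in H^1_0(\Omega)$ and $-\Delta u+u=F\in L^2(\Omega)$. For $0<t\le1$,*
$$\|\nabla u\|_{L^2(L_t)}+t^{-1}\|u\|_{L^2(L_t)}\le Ct^s\|F\|,\qquad\|\nabla^2u\|_{L^2(\Omega\setminus L_t)}\le Ct^{-1}\|F\|.$$

*Proof.* The weight $\zeta:=\max\{\delta,t\}^{-s}$ is bounded and Lipschitz. It satisfies $|\nabla\zeta|\le s\zeta/\delta$ and $\zeta^2\le1/\delta$. Testing the equation with $\zeta^2u$ and using (H) twice, we get
$$\|\zeta u\|_{H^1}^2=(F,\zeta^2u)+\|u\nabla\zeta\|^2\le C_H\|F\|^2+\tfrac14\|\zeta u\|_{H^1}^2.$$
Since $\zeta=t^{-s}$ on $L_t$, the first bound follows from this and from (H) applied to $\zeta u$.

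For the second bound, cover $\Omega\setminus L_t$ by balls of radius $t/4$ centred in this set, whose doubles have bounded overlap. On each doubled ball apply the interior $H^2$ estimate to $u$ minus its mean. ∎

#### 4.4.1. The periodic corrector

Translate the coordinates so that $x_i=\varepsilon i$, and define $B_i,\gamma_i,\mu_i$ for all $i\in\mathbb Z^n$ by periodicity. Let $g_\kappa$ be the Green function of $B(0,\kappa)$, extended by zero to the unit torus. For $|\eta|\le\kappa/2$ put
$$\Gamma(\xi,\eta):=G(\xi-\eta)-g_\kappa(\xi,\eta),\qquad\Phi(x):=\varepsilon^{2-n}\int\Gamma\Big(\frac x\varepsilon,\frac y\varepsilon\Big)\,d\gamma_0(y).$$
The singularities at $\xi=\eta$ cancel. Thus $\Gamma$ is continuous, and smooth up to the sphere $|\xi|=\kappa$ from either side. In particular, $\Gamma$ and $\nabla_\xi\Gamma$ are bounded and uniformly Lipschitz in $\eta$. Consequently,
$$\Psi=W+\Phi\mathbf 1_\Pi,\qquad-\Delta\Phi=\sum_{i\in\mathbb Z^n}\mu_i-p,\qquad|\Phi|+\varepsilon|\nabla\Phi|\le C\varepsilon^2.\tag{4.25}$$

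The function $\Gamma_0:=\Gamma(\cdot,0)$ solves $-\Delta\Gamma_0=\sigma-1$ on the torus, where $\sigma$ is the uniform probability measure on $\{|\xi|=\kappa\}$. Its mean is $-\kappa^2/(2n)$. Since $\Delta(G-E(|\cdot|))=1$ for $|\xi|<1$,
$$\int\Gamma_0\,d\sigma=\int G\,d\sigma=E(\kappa)+\alpha_n+\frac{\kappa^2}{2n},\qquad\text{so}\qquad\int|\nabla\Gamma_0|^2=E(\kappa)+\alpha_n+\frac{\kappa^2}n.$$
Denote cell averages by $\langle\cdot\rangle$. As $|y/\varepsilon|\le d/\varepsilon$ on the support of $\gamma_0$, we obtain
$$\langle\Phi\rangle=-\frac{p\varepsilon^2\kappa^2}{2n}+O(\varepsilon d),\qquad\langle|\nabla\Phi|^2\rangle=p^2\varepsilon^2\Big(E(\kappa)+\alpha_n+\frac{\kappa^2}n\Big)+O(\varepsilon d).$$
By (4.21),
$$\langle|\nabla\Phi|^2\rangle+2p\langle\Phi\rangle=p-Q_\varepsilon+O(\varepsilon\rho).\tag{4.26}$$

For $i\in\mathcal I$ and $v\in H^1(\square_i)$ we have
$$\|\Psi v\|_{L^2(\square_i)}\le C\rho\|v\|_{H^1(\square_i)},\qquad\Big|\int_{\square_i}\Psi v^2\Big|\le C\varepsilon\rho\|v\|_{H^1(\square_i)}^2.\tag{4.27}$$
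The first bound follows from Lemma 4.1(a) and (4.25). For the second, $\Psi$ has mean zero on $\square_i$, so the integral equals $\int_{\square_i}\Psi\,(v+\langle v\rangle)(v-\langle v\rangle)$. Now apply the first bound and Poincaré's inequality. Summing (4.27) over $i$ gives, for every bounded $V\ge0$,
$$\|\Psi R_V^{1/2}\|\le C\rho,\qquad\|R_V^{1/2}\Psi R_V^{1/2}\|\le C\varepsilon\rho.\tag{4.28}$$

#### 4.4.2. Evaluation of the terms in (4.15)

Take $V=p$, $\|f\|=1$ and $u=R_pf$. Since $q>0$, we have $c_i\asymp\varepsilon^n$.

*The first two terms.* Let $\phi\in H^1_0(\Omega)$, and extend $u$ and $\phi$ by zero. By (4.25),
$$\langle\mu-p,u\phi\rangle=\int_\Omega\nabla\Phi\cdot\nabla(u\phi)-\sum_{i\notin\mathcal I}\int u\phi\,d\mu_i.\tag{4.29}$$
By (4.5), the modulus of the last sum is at most
$$C\big(\|u\|_{L^2(L)}+\varepsilon\|\nabla u\|_{L^2(L)}\big)\big(\|\phi\|_{L^2(L)}+\varepsilon\|\nabla\phi\|_{L^2(L)}\big).$$
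This is $O(\varepsilon^2)\|\phi\|_{H^1}$ by (4.22). For $\phi=u$ it is $O(\varepsilon^{2+2s})$ by Lemma 4.4. The same lemma gives $\int_{\Omega\setminus\Pi}\Phi\Delta(u^2)=O(\varepsilon^{2+2s})$. Using (4.24) with $\Xi=\Phi$, we arrive at
$$-\langle\mu-p,u^2\rangle+\int W\Delta(u^2)=\int\Psi\Delta(u^2)+O(\varepsilon^{2+2s}).$$

Since $\Delta u=(1+p)u-f$,
$$\int\Psi\Delta(u^2)=-2(\Psi u,f)+2(1+p)\int\Psi u^2+2\int\Psi|\nabla u|^2.$$
The middle term is $O(\varepsilon\rho)$ by (4.27). For the last term put $t:=\varepsilon^{1/(2n)}$. The cells that do not meet $L_t$ contribute $O(\varepsilon\rho t^{-2})$, by (4.27) with $v=\partial_ju$ and Lemma 4.4. The remaining cells lie in $L_{2t}$. They contribute $O(\varepsilon^2t^{2s}+\varepsilon\rho)$, by Lemma 4.1(b), (4.25) and Lemma 4.4. In view of (4.1),
$$-\langle\mu-p,u^2\rangle+\int W\Delta(u^2)=-2(\Psi u,f)+O(\varepsilon^{2+\theta}).\tag{4.30}$$

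*The third term.* On $B_i$,
$$(u,T_iu)-(W_iu,u)=(W_iu,\ell_i(u)-u)+(u,S_iu).$$
By (4.10), (4.6), Lemma 4.1(a) and $c_i\asymp\varepsilon^n$, we have $\|\ell_i(u)-u\|_{L^2(B_i)}\le C\varepsilon N_i(u)$. So Lemma 4.1(a) and (4.11) give $(u,Tu)=\int Wu^2+O(\varepsilon\rho)$. Insert $W=\Psi-\Phi\mathbf 1_\Pi$ and use (4.27), (4.23) and (4.22). This yields
$$-2p(u,Tu)=2p\langle\Phi\rangle\|u\|^2+O(\varepsilon\rho).\tag{4.31}$$

*The fourth term.* For $\phi\in H^1_0(\Omega)$, integration by parts gives
$$\int\nabla\Phi\cdot\nabla(u\phi)-\mathfrak a[\Phi u,\phi]=-\int\Phi\,\big(\phi\Delta u+2\nabla u\cdot\nabla\phi+u\phi\big)=O(\varepsilon^2)\|\phi\|_{H^1}.$$
Together with (4.14) and (4.29), this shows that
$$\mathfrak a[e+\Phi u,\phi]=O(\rho)\|\phi\|_{H^1}\qquad(\phi\in H^1_0(\Omega_\varepsilon)).\tag{4.32}$$

Inside $B_i$ we have $\Delta\Phi=p$, so $N_i(\Phi u)\le CN_i(u)$. By (4.10), (4.5) and Lemma 4.1(a),
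$$c_i^{1/2}|\ell_i(\Phi u)|\le\Big(\int\Phi^2u^2d\mu_i\Big)^{1/2}+c_i^{-1/2}\|W_i\|\,N_i(\Phi u)\le C\rho N_i(u).$$
Combined with (4.11), this gives $\|T(\Phi u)\|_{H^1}\le C\rho$. Taking $\phi=e+\Phi u-T(\Phi u)$ in (4.32), we conclude that $\|e+\Phi u\|_{H^1}\le C\rho$. Hence, by (4.25) and (4.23),
$$\mathfrak a[e]=\|u\nabla\Phi\|^2+O(\varepsilon\rho)=\langle|\nabla\Phi|^2\rangle\|u\|^2+O(\varepsilon\rho).\tag{4.33}$$

*Conclusion.* Insert (4.30), (4.31) and (4.33) into (4.15), and use (4.26). The resulting identity of quadratic forms holds uniformly for $\|f\|=1$. By self-adjointness, in operator norm,
$$R_\varepsilon=R_p+(p-Q_\varepsilon)R_p^2-\Psi R_p-R_p\Psi+O(\varepsilon^{2+\theta}).$$
Since $p-Q_\varepsilon=O(\varepsilon^2)$, the first two terms add up to $R_{Q_\varepsilon}+O(\varepsilon^4)$. By (4.28), $\Psi(R_p-R_{Q_\varepsilon})=O(\varepsilon^2\rho)$ and $\Psi R_{Q_\varepsilon}\Psi=O(\rho^2)$. All these errors are $O(\varepsilon^{2+\theta})$ by (4.1). ∎

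### 4.5. Proof of Theorem 2.4

Put $\omega:=\varepsilon^{-n/2}\|\Psi\|_{L^2(\square_i)}$, which does not depend on $i\in\mathcal I$. We first check that
$$\omega\sim\omega_\varepsilon\asymp\rho.\tag{4.34}$$

Let $n=2,3$. Then $G$ is square integrable on the torus, and $(p\varepsilon^2)^{-1}\Psi(\varepsilon\,\cdot)$ is, on each cell, an average of translates of $G$ by vectors of length at most $d/\varepsilon\to0$. So $\omega\sim q\varepsilon^2\|G\|_{L^2}$, and Parseval's identity gives (4.34).

Let $n\ge4$. We have $H\le\min\{1,(d/|x|)^{n-2}\}$, and the maximum principle gives $0\le H-W_0\le C\varepsilon^2$ in $B_0$. By (4.25),
$$\omega=\varepsilon^{-n/2}\|H\|_{L^2(B_0)}+O(\varepsilon^2).$$
The function $H$ is the Newtonian potential of a measure of mass $\operatorname{cap}(K)\sim q\varepsilon^n$ supported in $\overline{B(0,d)}$. Therefore
$$\operatorname{cap}(K)E(|x|+d)\le H(x)\le\operatorname{cap}(K)E(|x|-d)\qquad(|x|>d).$$
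For $n=4$ we have $E(t)=(4\pi^2t^2)^{-1}$ and $r/d\asymp\varepsilon^{-1}$, so
$$\|H\|_{L^2(B_0)}^2=\frac{\operatorname{cap}(K)^2}{8\pi^2}|\ln\varepsilon|+O(\varepsilon^8).$$
For $n\ge5$ the same bounds give $\|H\|_{L^2(\mathbb R^n)}^2\asymp\varepsilon^n\rho^2$ and $\|H\|_{L^2(\mathbb R^n\setminus B_0)}^2\le C\varepsilon^{n+4}$. This proves (4.34).

We now verify the hypotheses of Lemma 3.3 for $R:=R_q$ and $X:=\omega^{-1}\Psi R_q$. Note that $\|R_q\|=\beta$. By (4.28), $\|RX\|\le C\varepsilon$.

Let $\|f\|=1$ and $u=R_qf$. Let $\hat u$ be the function that equals the mean of $u$ over $B_i$ on each $\square_i$, $i\in\mathcal I$, and vanishes elsewhere. Then $\|\Psi\hat u\|=\omega\|\hat u\|$. Poincaré's inequality and (4.22) give $\|u-\hat u\|\le C\varepsilon$. Lemma 4.1(d) and (4.25) give $\|\Psi(u-\hat u)\|=o(\rho)$. Thus $\|Xf\|=\|Rf\|+o(1)$ uniformly in $f$, which means that $\|X^*X-R^2\|\to0$.

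Finally, Theorem 2.3, (4.28) and the identity $R_{Q_\varepsilon}-R_{v_\varepsilon}=-\tau_\varepsilon R_{Q_\varepsilon}R_{v_\varepsilon}$ yield
$$R_\varepsilon-R_{v_\varepsilon}=-\big(\omega(X+X^*)+\tau_\varepsilon R^2\big)+o(\omega+|\tau_\varepsilon|).$$
The theorem follows from Lemma 3.3 and (4.34). ∎

### 4.6. Proof of Theorems 2.5 and 2.6

The function $F(x)=e^{t-t/x}$ on $(0,1]$ extends to a function in $C_0^\infty(\mathbb R)$ with $F(0)=0$. The two semigroups are $F(R_\varepsilon)$ and $F(R_V)$. By Duhamel's formula,
$$\|e^{\mathrm i\xi R_\varepsilon}-e^{\mathrm i\xi R_V}\|\le|\xi|\,\|R_\varepsilon-R_V\|\qquad(\xi\in\mathbb R).$$
Fourier inversion gives $\|F(R_\varepsilon)-F(R_V)\|\le C_t\|R_\varepsilon-R_V\|$. Theorem 2.5 now follows from (2.1).

For Theorem 2.6, consider the compact operator $Y:=(1-\Psi)R_{Q_\varepsilon}^{1/2}$. Theorem 2.3 and (4.28) give
$$\|R_\varepsilon-YY^*\|\le C\varepsilon^{2+\theta},\qquad\|Y^*Y-R_{Q_\varepsilon}\|\le C(\varepsilon\rho+\rho^2)\le C\varepsilon^{2+\theta}.$$
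The operators $YY^*$ and $Y^*Y$ have the same non-zero eigenvalues, with the same multiplicities. By the min-max principle, for every $k$,
$$\Big|\frac1{\lambda_{k,\varepsilon}+1}-\frac1{\lambda_k+Q_\varepsilon+1}\Big|\le C\varepsilon^{2+\theta}.$$
This gives the first assertion. It also shows that $\lambda_{k,\varepsilon}$ stays bounded for fixed $k$, so the second assertion follows from (2.4). ∎
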